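\documentclass[12pt, leqno]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\PS}{\mathcal{P}_{\mathfrak{S}}}
\newcommand{\PB}{\overline{\mathcal{P}_{\mathfrak{S}}}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\em Proof.}\ }

\begin{document}

\begin{center}
{\bf \Large An elementary proof of the Hilbert type reciprocity law for $3$-dimensional foliated dynamical systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.2cm}

{\small
\noindent Abstract: Kim, Morishita, Noda and Terashima proved a Hilbert type reciprocity law for $3$-dimensional foliated dynamical systems by means of smooth Deligne cohomology. We prove the same law, for the same local symbols, from Stokes' theorem on a simplex. The symbols turn out to be the values of one singular $2$-cocycle, which is obtained from the time function of the flow by integrating by parts twice. We also give a direct proof of the decomposition theorem of these authors, which needs no structure theory of foliations.}

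\vspace{1cm}

\begin{center}
{\bf Introduction}
\end{center}

In Deninger's program (cf.\ [D1], [D2]), the geometric counterpart of an arithmetic curve is a $3$-manifold with a foliation by Riemann surfaces and a flow permuting the leaves. Closed orbits play the role of finite primes, and invariant compact leaves play the role of infinite primes. Deninger asked for a Hilbert symbol and a reciprocity law in this setting, and Kim, Morishita, Noda and Terashima supplied them in [KMNT]. Our main aim is to give an elementary proof of their reciprocity law. We treat their decomposition theorem as well, since it follows quickly from the same time function.

\medskip

Let $\FS=(M,\mathcal{F},\phi)$ be a $3$-dimensional foliated dynamical system, or FDS$^3$ (cf.\ Definition 1.1 below). The flow is transverse to $\mathcal{F}$ on the complement $M_0$ of finitely many invariant compact leaves. These leaves and the closed orbits in $M_0$ make up the set $\PB$ of ``primes''. On $M_0$ there is a canonical closed $1$-form $\omega$. If $\Lambda$ is its group of periods, integration of $\omega$ gives the time function $t:M_0\to\mathbb{R}/\Lambda$.

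\medskip

1) The decomposition theorem says that each component of $M_0$ either is fibered by its leaves over a circle or an interval, or has dense leaves and still fibers over a circle (cf.\ Theorem 2.2). In [KMNT] it is deduced from the structure theorem for open saturated sets without holonomy ([CC; Theorem 9.1.4]) and from the extension of Tischler's theorem to such sets ([CtC]). We use neither. Pushing a path along the flow shows that the leaves are the level sets of the time function of the component, and Tischler's perturbation argument ([Ti]) then applies directly. The first step is the case of the group $\mathbb{R}$ in Fedida's description of complete Lie foliations. See [AKL; 2.7, 3.2, 3.3] for that description and for the related work of Hector.

\medskip

2) The reciprocity law says that the local symbols of two FDS$^3$-meromorphic functions $f$ and $g$ satisfy
$$\sum_{\gamma\in\PB}\langle f,g\rangle_\gamma=0 \quad \mbox{mod}\ (2\pi\sqrt{-1})^3\Lambda$$
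(cf.\ Theorem 4.2.2). In [KMNT], which extends Stelzig's work on surface bundles ([St]), the symbol is the integral of a class in the hypercohomology of the smooth Deligne complex. That integral is a sum over flags of simplices, and the law is deduced from the Stokes-type theorem for such integrals due to Gawedzki ([Ga]) and Gomi--Terashima ([GT]). We know of no other proof in this generality. (The reciprocity law of Niibo and Ueki ([NU]) concerns different, integer-valued symbols.)

Our observation is that this particular sum over flags factors. It is the result of applying one operation twice to $t$, first with $\log g$ and then with $\log f$ (cf.\ Proposition 4.1.3). The operation involves only a simplex and its faces of codimension one, and the only property we need follows from $\partial\partial=0$ and the usual Stokes theorem (cf.\ Lemma 3.3). This one lemma takes the place of Deligne cohomology, its curvature map and its integration theory. It also shows that the symbols do not depend on auxiliary choices, and it reduces the integral formula for the symbol along a closed orbit to a computation on two triangles (cf.\ Proposition 4.3.1).

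Two steps are kept from [KMNT]: the vanishing of $d\log f\wedge d\log g\wedge\omega$, and the removal of tubes around the primes. The use of cochains whose coboundary is a differential form is due to Cheeger and Simons ([CS]). Our operation is a cochain form of the product with a Deligne class of degree one, and on a loop it gives the classical formula used by Beilinson, Bloch and Deligne for the tame symbol ([Be], [Bl], [Dl]). Topological treatments of higher tame symbols in a similar spirit were given by Brylinski--McLaughlin ([BM]) and, by elementary means, by Khovanskii ([Kh]).

\medskip

The paper is arranged as follows. Section 1 contains the definitions and two facts about $\omega$. Section 2 proves the decomposition theorem and is not used afterwards. Section 3 introduces the operation on cochains. Section 4 applies it to the local symbols and proves the reciprocity law.

\bigskip

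\begin{center}
{\bf 1. FDS$^3$'s and the time function}
\end{center}

In this section, we fix the setting, which is that of [KMNT].

\head{Definition 1.1.} Let $M$ be a connected, closed smooth $3$-manifold, $\mathcal{F}$ a smooth foliation of $M$ by Riemann surfaces, and $\phi=\{\phi^s\}_{s\in\mathbb{R}}$ a smooth flow on $M$. The triple $\FS=(M,\mathcal{F},\phi)$ is an {\em FDS$^3$} if the following hold.\\
(i) There are $\phi$-invariant compact leaves $L_1^\infty,\dots,L_r^\infty$ $(r\geq 0)$ such that the generator $\xi$ of $\phi$ is transverse to $\mathcal{F}$ on $M_0:=M\setminus\bigcup_i L_i^\infty$.\\
(ii) Every $\phi^s$ sends leaves to leaves.

We write $\PS$ for the set of closed orbits in $M_0$ and put $\PB:=\PS\sqcup\{L_1^\infty,\dots,L_r^\infty\}$. The {\em canonical $1$-form} $\omega$ on $M_0$ is determined by $\omega|_{T\mathcal{F}}=0$ and $\omega(\xi)=1$.

\head{Definition 1.2.} A smooth map $f:M_0\to\mathbb{P}^1(\mathbb{C})$ is {\em FDS$^3$-meromorphic} if it is meromorphic on each leaf and all its zeros and poles are contained in finitely many closed orbits.

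\head{Lemma 1.3.} (1) {\em The form $\omega$ is closed.}\\
(2) {\em If $f$ and $g$ are FDS$^3$-meromorphic, then $df\wedge dg\wedge\omega=0$ away from their poles.}

\pf (1) The flow preserves $T\mathcal{F}$ and $\xi$, hence $\omega$. Cartan's formula gives $i_\xi d\omega=\mathcal{L}_\xi\omega-d(\omega(\xi))=0$. Also $d\omega$ restricts to zero on each leaf, because $\omega$ does. So $d\omega=0$.

(2) For a basis $u,v$ of a tangent plane of a leaf, the value of the form on $(u,v,\xi)$ is $(df\wedge dg)(u,v)$. This is zero, since the wedge product of two holomorphic $1$-forms on a Riemann surface vanishes. $\;\;\Box$

\head{Definition 1.4.} The {\em period group} $\Lambda\subset\mathbb{R}$ consists of the integrals of $\omega$ over the integral $1$-cycles of $M_0$. We fix a base point in each component of $M_0$, and define the {\em time function} $t:M_0\to\mathbb{R}/\Lambda$ by letting $t(x)$ be the integral of $\omega$ along a path from the base point to $x$.

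\bigskip

\begin{center}
{\bf 2. A direct proof of the decomposition theorem}
\end{center}

In this section, we prove [KMNT; Theorem 2.2.2] by applying the following lemma twice.

\head{Lemma 2.1.} {\em Let $W$ be a connected manifold, $\alpha$ a real closed $1$-form on $W$ with period group $P$, and $\eta$ a complete vector field with $\alpha(\eta)=1$. Define $\theta:W\to\mathbb{R}/P$ by integrating $\alpha$ from a base point. Then the fibers of $\theta$ are the leaves of ${\rm Ker}(\alpha)$. If $P$ is discrete, $\theta$ is a smooth fiber bundle. Otherwise every leaf is dense.}

\pf The flow $\psi$ of $\eta$ preserves $\alpha$ by Cartan's formula, and it satisfies
$$\theta(\psi^s(x))=\theta(x)+s. \leqno{(2.1.1)}$$
Clearly $\theta$ is constant on leaves. Suppose conversely that $\theta(x)=\theta(y)$. Adding a suitable loop to any path from $x$ to $y$, we get a smooth path $c:[0,1]\to W$ from $x$ to $y$ with $\int_c\alpha=0$. Put $h(u):=\int_{c|_{[0,u]}}\alpha$. The path $u\mapsto\psi^{-h(u)}(c(u))$ also joins $x$ to $y$, and the value of $\alpha$ on its velocity is $\alpha(\dot c)-\dot h=0$. So it lies in one leaf.

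If $P$ is discrete, $\theta$ is a submersion. By (2.1.1), the map $(x,s)\mapsto\psi^s(x)$, for $x$ in a given fiber and $|s|$ small, is a local trivialization. Otherwise $P$ is dense in $\mathbb{R}$. For any point $x$ and any leaf $L$, the set $\{s\mid\psi^s(x)\in L\}$ is a coset of $P$ by (2.1.1), so $x$ lies in the closure of $L$. $\;\;\Box$

\head{Theorem 2.2} ({\em Decomposition theorem}). {\em Let $W$ be a component of $M_0$ and let $P$ be the period group of $\omega|_W$.}\\
(1) {\em If $P=0$ $($resp.\ $P\simeq\mathbb{Z})$, then $W$ is a surface bundle over an open interval $($resp.\ over $S^1)$ whose fibers are the leaves of $\mathcal{F}|_W$.}\\
(2) {\em In all other cases, every leaf of $\mathcal{F}|_W$ is dense in $W$, and $W$ is a surface bundle over $S^1$.}

\pf The set $W$ is a union of leaves and is $\phi$-invariant. Hence Lemma 2.1 for $(\omega,\xi)$ gives everything except the fibration in (2).

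Cutting $M$ along the $L_i^\infty$ exhibits $W$ as the interior of a compact manifold $\widehat W$, to which $\xi$ extends smoothly. Let $\ell_1,\dots,\ell_b$ be loops in $W$ which form a basis of $H_1(W;\mathbb{Z})=H_1(\widehat W;\mathbb{Z})$ modulo torsion. We have $b\geq1$, since $P\neq0$. By de Rham's theorem there are closed $1$-forms $\alpha_j$ on $\widehat W$ with $\int_{\ell_k}\alpha_j=\delta_{jk}$. The functions $\alpha_j(\xi)$ are bounded. So we can choose small real numbers $\varepsilon_j$ such that $\alpha:=\omega+\sum_j\varepsilon_j\alpha_j$ satisfies
$$\alpha(\xi)\geq\frac12,\qquad \int_{\ell_k}\alpha\in\mathbb{Q}\setminus\{0\}\quad(1\leq k\leq b).$$
The period group of $\alpha$ is infinite cyclic. The field $\eta:=\xi/\alpha(\xi)$ is complete on $W$, because it runs along the orbits of $\phi$ at most twice as fast as $\xi$. Lemma 2.1 for $(\alpha,\eta)$ now fibers $W$ over $S^1$. $\;\;\Box$

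\bigskip

\begin{center}
{\bf 3. Integration by parts for cochains}
\end{center}

In this section, we prove the lemma on which the reciprocity law rests. Here $X$ may be any smooth manifold and $\Lambda$ any subgroup of $\mathbb{C}$. We put $\kappa:=2\pi\sqrt{-1}$.

A {\em simplex} means a smooth singular simplex in $X$, and a function on a simplex means a function on its domain. A {\em $k$-cochain} is a $\mathbb{C}/\Lambda$-valued function on the set of $k$-simplices, extended additively to integral chains. The notation $\sum_{\rho<\sigma}\pm$ stands for a sum over the faces $\rho=\partial_j\sigma$ with the signs $(-1)^j$. A face is always taken together with its position in $\sigma$, so that functions on $\sigma$ can be restricted to it.

\head{Definition 3.1.} Let $\beta$ be a closed $\mathbb{C}$-valued $k$-form on $X$, $k\geq1$. A $(k-1)$-cochain $B$ is a {\em primitive} of $\beta$ if
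$$B(\partial\sigma)=\int_\sigma\beta\quad\mbox{mod}\ \Lambda$$
for every $k$-simplex $\sigma$. In particular, a primitive of the zero form is a cocycle.

\medskip

Let $f:X\to\mathbb{C}^\times$ be smooth. On every simplex $\sigma$ we choose a smooth branch $F_\sigma$ of $F=\kappa^{-1}\log f$. No compatibility between these choices is required. For a face $\rho$ of $\sigma$, the difference $F_\rho-F_\sigma$ is a constant integer on $\rho$, so it can multiply elements of $\mathbb{C}/\Lambda$. The closed form $dF=\kappa^{-1}df/f$ is defined on all of $X$.

\head{Definition 3.2.} For a primitive $B$ of a closed $k$-form $\beta$, we define the $k$-cochain $F*B$ by
$$(F*B)(\sigma):=\int_\sigma F_\sigma\,\beta+\sum_{\rho<\sigma}\pm(F_\rho-F_\sigma)\,B(\rho).$$

\head{Lemma 3.3.} {\em The cochain $F*B$ is a primitive of $dF\wedge\beta$.}

\pf If we add an integer $n$ to $F_\sigma$ and keep the $F_\rho$ fixed, the right-hand side in Definition 3.2 changes by $n\left(\int_\sigma\beta-B(\partial\sigma)\right)=0$. So, for each face $\sigma$ of a $(k+1)$-simplex $\tau$, we may compute it with $F_\tau$ in place of $F_\sigma$. This gives
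$$(F*B)(\partial\tau)=\int_{\partial\tau}F_\tau\,\beta+\sum_{\sigma<\tau}\pm\sum_{\rho<\sigma}\pm(F_\rho-F_\tau)\,B(\rho).$$
Each face $\rho$ of codimension two occurs twice, with opposite signs, so the double sum vanishes. The integral equals $\int_\tau dF\wedge\beta$ by Stokes' theorem. $\;\;\Box$

\bigskip

\begin{center}
{\bf 4. The symbol cocycle and the reciprocity law}
\end{center}

In this section, we show that the local symbols of [KMNT] are the values of a cocycle, and we deduce the reciprocity law. We use the standard fact that smooth singular chains compute singular homology.

\head{4.1. The symbol cocycle.} Let $f$ and $g$ be FDS$^3$-meromorphic functions on $\FS$. Let $S\subset\PB$ be the finite set formed by the leaves $L_i^\infty$ and the closed orbits which contain a zero or a pole of $f$ or $g$. Put $X:=M\setminus\bigcup_{\gamma\in S}\gamma$, and write $F=\kappa^{-1}\log f$ and $G=\kappa^{-1}\log g$ on $X$.

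We fix an orientation of $M_0$, for instance the one given by the leaves and the flow. For $\gamma\in\PB$, let $V(\gamma)$ be a closed tubular neighborhood of $\gamma$ which meets no member of $S\setminus\{\gamma\}$. Its boundary $T(\gamma)$ is a closed surface in $X$, which we orient as the boundary of $V(\gamma)\cap M_0$.

We first write out the definition of the symbol. Let $Y\subset X$ be a closed oriented surface. Take a good open covering $\{U_a\}$ of $X$. On each $U_a$, take branches $F_a$, $G_a$ of $F$, $G$, and a real-valued lift $t_a$ of $t$ with $dt_a=\omega$. Put $m_{ab}:=F_b-F_a$ and $n_{ab}:=G_b-G_a$. Take a smooth triangulation $K$ of $Y$ and, for each simplex $\rho$ of $K$, an index $\iota(\rho)$ with $\rho\subset U_{\iota(\rho)}$. Writing $\rho$ for $\iota(\rho)$ in subscripts, we define an element of $\mathbb{C}/\Lambda$ by
\begin{equation*}\tag{4.1.1}
\begin{split}
I(Y):={}&\sum_{\sigma}\int_\sigma F_\sigma\,dG\wedge\omega+\sum_{e\subset\sigma}m_{\sigma e}\int_eG_e\,\omega\\
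&+\sum_{v\in e\subset\sigma}\pm\, m_{\sigma e}\,n_{ev}\,t_v(v).
\end{split}
\end{equation*}
Here $\sigma$, $e$, $v$ are triangles, edges and vertices of $K$. The triangle $\sigma$ is oriented by $Y$, the edge $e$ is oriented as a part of $\partial\sigma$, and the sign is that of $v$ in $\partial e$.

\head{Definition 4.1.2.} The {\em local symbol} along $\gamma\in\PB$ is
$$\langle f,g\rangle_\gamma:=\kappa^3I(T(\gamma))\in\mathbb{C}/\kappa^3\Lambda.$$
This is the symbol of [KMNT; Definition 5.1.1] with its terms written out (cf.\ Remark 4.1.4). Its independence of the choices is part of Theorem 4.2.2.

\head{Proposition 4.1.3.} (1) {\em For any choice of branches of $F$ and $G$ on the simplices of $X$, the $2$-cochain $R:=F*(G*t)$ is a cocycle.}\\
(2) {\em If the branches on the simplices of $K$ are those specified by $\iota$, then $I(Y)$ is the value of $R$ on the fundamental class of $Y$.}

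\pf (1) The $0$-cochain $t$ is a primitive of $\omega$. By Lemma 3.3, $G*t$ is a primitive of $dG\wedge\omega$, and then $R$ is a primitive of $dF\wedge dG\wedge\omega$. This form is zero by Lemma 1.3 (2).

(2) We regard the simplices of $K$ as singular simplices by ordering the vertices of $K$. Definition 3.2 reads
\begin{align*}
R(\sigma)&=\int_\sigma F_\sigma\,dG\wedge\omega+\sum_{e<\sigma}\pm\,m_{\sigma e}\,(G*t)(e),\\
(G*t)(e)&=\int_eG_e\,\omega+\sum_{v<e}\pm\,n_{ev}\,t(v).
\end{align*}
Substitute the second line into the first, and sum over the triangles with the signs given by the orientation of $Y$. The result is (4.1.1). $\;\;\Box$

\head{Remark 4.1.4.} (1) In [KMNT] the symbol is written $\int_{T(\gamma)}c(f)\cup c(g)\cup c(\omega)$. The three classes are defined there by the \v{C}ech cocycles $\kappa(m_{ab},F_a)$, $\kappa(n_{ab},G_a)$ and $\kappa(\lambda_{ab},t_a)$, where $\lambda_{ab}:=t_b-t_a$. Their cup product is by definition the class of
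$$\kappa^3\,(m_{ab}n_{bc}\lambda_{cd},\ m_{ab}n_{bc}t_c,\ m_{ab}G_b\,\omega,\ F_a\,dG\wedge\omega).$$
The sum over flags [KMNT; (4.2.2)] which defines the integral of this cocycle over $Y$ is $\kappa^3I(Y)$, term by term. Since $d(\kappa t_a)=\kappa\omega$, the form $\omega_{\FS}$ displayed in [KMNT; Theorem 5.1.2] should be read as $\kappa\omega$. As in that paper, the base points are fixed throughout.\\
(2) Another representative of the class gives the same sum. Indeed, the last three components of a coboundary have the form
$$(\mu_{abc}+h_{bc}-h_{ac}+h_{ab},\ \ \nu_b-\nu_a-dh_{ab},\ \ d\nu_a),\qquad \mu_{abc}\in\kappa^3\Lambda.$$
In the sum over flags, $d\nu_\sigma$ cancels $-\nu_\sigma$ and $-dh_{\sigma e}$ cancels $h_{\sigma e}$ by Stokes' theorem. The terms $\nu_e$ and $h_{ev}$ sum to zero because $\partial Y=0$, and the terms $h_{\sigma v}$ do so because $\partial\partial\sigma=0$.

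\head{4.2. The reciprocity law.} It remains to use that a cocycle vanishes on boundaries.

\head{Lemma 4.2.1.} {\em Let $Z\subset X$ be a compact $3$-dimensional submanifold, and let $Y_1,\dots,Y_q$ be the components of its oriented boundary. Then $\sum_jI(Y_j)=0$, whatever choices are made in $(4.1.1)$ for each $Y_j$.}

\pf The $Y_j$ are disjoint, so we can choose the branches as in Proposition 4.1.3 (2) for all of them at once, and arbitrarily on all other simplices. Then $\sum_jI(Y_j)$ is the value of the cocycle $R$ on the class of $\partial Z$, which is zero in $H_2(X;\mathbb{Z})$. $\;\;\Box$

\head{Theorem 4.2.2} ({\em Hilbert type reciprocity law}, [KMNT; Theorem 5.2.1]). {\em The symbol $\langle f,g\rangle_\gamma$ does not depend on $V(\gamma)$, the covering, the branches and lifts, $K$ or $\iota$. It vanishes for $\gamma\notin S$, and}
$$\sum_{\gamma\in\PB}\langle f,g\rangle_\gamma=0\quad\mbox{mod}\ (2\pi\sqrt{-1})^3\Lambda.$$

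\pf Each assertion is a case of Lemma 4.2.1. Given two sets of choices, with tubes $V_1$ and $V_2$ around $\gamma$, take a third whose tube $V_3$ lies in the interior of both. With $Z=V_j\setminus{\rm Int}(V_3)$ we get $I(\partial V_j)=I(\partial V_3)$ for $j=1,2$. If $\gamma\notin S$, take $Z=V(\gamma)$. Finally, choose the tubes around the members of $S$ pairwise disjoint, and take
$$Z=M\setminus\bigcup_{\gamma\in S}{\rm Int}(V(\gamma)),$$
whose oriented boundary is $-\sum_{\gamma\in S}T(\gamma)$. $\;\;\Box$

\head{4.3. The symbol along a closed orbit.} As a complement, we evaluate $R$ on a torus. Let $\gamma\in\PS$. We present $T(\gamma)$, with its orientation, as the square $Q=[0,1]^2$ with opposite sides identified, so that the bottom side is a longitude $\fl$ and the left side is a meridian $\fm$, both starting at $p=(0,0)$. We fix branches $F$, $G$ on $Q$. For $c=\fl,\fm$, we have the winding numbers $f_c:=\int_cdF$ and $g_c:=\int_cdG$.

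\head{Proposition 4.3.1.} {\em In $\mathbb{C}/\Lambda$, we have}
\begin{align*}
\kappa^{-3}\langle f,g\rangle_\gamma={}&\int_QF\,dG\wedge\omega+f_{\fm}\int_{\fl}G\,\omega-f_{\fl}\int_{\fm}G\,\omega\\
&+(f_{\fl}\,g_{\fm}-f_{\fm}\,g_{\fl})\,t(p).
\end{align*}

\pf We apply Proposition 4.1.3 to the boundary of a thinner tube. That torus is homologous to $T(\gamma)$ in $X$ and disjoint from it. So the left-hand side is the value of $R$ on $T(\gamma)$, and the branches on the simplices in $T(\gamma)$ are at our disposal.

The diagonal through $p$ cuts $Q$ into two triangles, whose difference is a fundamental cycle. On these triangles, the diagonal, $\fl$, $\fm$ and $p$, we use the restrictions of $F$ and $G$. Then $F_e-F_\sigma$ equals $-f_{\fm}$ on the top side, $-f_{\fl}$ on the right side, and $0$ on the other edges. The top and right sides occur in $\partial Q$ as $-\fl$ and $+\fm$. Hence the value of $R$ is
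$$\int_QF\,dG\wedge\omega+f_{\fm}\,(G*t)(\fl)-f_{\fl}\,(G*t)(\fm).$$
Finally, Definition 3.2 gives $(G*t)(c)=\int_cG\,\omega-g_c\,t(p)$ for $c=\fl,\fm$. $\;\;\Box$

\head{Remark 4.3.2.} When $f_{\fl}=g_{\fl}=0$, only the first two terms remain, and we recover the formula of [KMNT; Theorem 5.1.2]. The representatives chosen in its proof presuppose this condition, and it cannot be dropped. For example, let $M=\mathbb{P}^1(\mathbb{C})\times\mathbb{R}/\mathbb{Z}$ with coordinates $(z,s)$, and take $\xi=\partial/\partial s$, $t=s$, $f=z$, $g=e^{\kappa s}$ and $\gamma=\{z=0\}$, with $z$ constant on $\fl$ and $s$ constant on $\fm$. If $s=s_0$ at $p$, the first two terms add up to $\pm(s_0+\frac12)$. The last term removes the dependence on $s_0$.

\bigskip

\begin{flushleft}
{\bf References}\\
{[AKL]} J. A. \'{A}lvarez L\'{o}pez, Yu. A. Kordyukov, E. Leichtnam, Simple foliated flows, arXiv:1906.06753.\\
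{[Be]} A. Beilinson, Higher regulators and values of $L$-functions, J. Soviet Math. {\bf 30} (1985), 2036--2070.\\
{[Bl]} S. Bloch, The dilogarithm and extensions of Lie algebras, Lecture Notes in Math. {\bf 854}, Springer, 1981, 1--23.\\
{[BM]} J.-L. Brylinski, D. A. McLaughlin, The geometry of two-dimensional symbols, K-Theory {\bf 10} (1996), 215--237.\\
{[CC]} A. Candel, L. Conlon, Foliations I, Graduate Studies in Math. {\bf 23}, Amer. Math. Soc., 2000.\\
{[CtC]} J. Cantwell, L. Conlon, Tischler fibrations of open, foliated sets, Ann. Inst. Fourier {\bf 31} (1981), no. 2, 113--135.\\
{[CS]} J. Cheeger, J. Simons, Differential characters and geometric invariants, Lecture Notes in Math. {\bf 1167}, Springer, 1985, 50--80.\\
{[Dl]} P. Deligne, Le symbole mod\'{e}r\'{e}, Publ. Math. IH\'{E}S {\bf 73} (1991), 147--181.\\
{[D1]} C. Deninger, Some analogies between number theory and dynamical systems on foliated spaces, Doc. Math., Extra Volume ICM I (1998).\\
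{[D2]} C. Deninger, A note on arithmetic topology and dynamical systems, Contemp. Math. {\bf 300}, Amer. Math. Soc., 2002, 99--114.\\
{[Ga]} K. Gawedzki, Topological actions in two-dimensional quantum field theories, In: Nonperturbative quantum field theory (Carg\`{e}se, 1987), Plenum, 1988, 101--141.\\
{[GT]} K. Gomi, Y. Terashima, A fiber integration formula for the smooth Deligne cohomology, Internat. Math. Res. Notices 2000, no. 13, 699--708.\\
{[Kh]} A. Khovanskii, Logarithmic functional and reciprocity laws, In: Toric topology, Contemp. Math. {\bf 460}, Amer. Math. Soc., 2008.\\
{[KMNT]} J. Kim, M. Morishita, T. Noda, Y. Terashima, On $3$-dimensional foliated dynamical systems and Hilbert type reciprocity law, M\"{u}nster J. Math. {\bf 14} (2021). Statement numbers and comments refer to arXiv:1906.02424.\\
{[NU]} H. Niibo, J. Ueki, A Hilbert reciprocity law on $3$-manifolds, arXiv:2204.02178.\\
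{[St]} J. Stelzig, Weil-Reziprozit\"{a}t f\"{u}r Bl\"{a}tterungen durch Riemannsche Fl\"{a}chen, Master's thesis, Universit\"{a}t M\"{u}nster.\\
{[Ti]} D. Tischler, On fibering certain foliated manifolds over $S^1$, Topology {\bf 9} (1970), 153--154.
\end{flushleft}

\end{document}
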